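\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[text={150mm,220mm}]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat*{\section}{\centering}
\titleformat{\subsection}[runin]{\bf}{\thesubsection}{4 pt}{\bf}[]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{initial}{Initial Condition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\title{A Second Moment Proof of the Fluctuation Theorem for the Weakly Asymmetric Normalized Binary Contact Path Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

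\begin{document}

\maketitle

\begin{abstract}
Xue and Zhao \cite{XZfluct} showed that the non-equilibrium density fluctuations of the weakly asymmetric normalized binary contact path process on $\Z^d$ converge to a generalized Ornstein--Uhlenbeck process if the dimension $d$ and the infection rate $\lambda$ are large. We give a short proof which uses no moment of the process of order above two. It works for every $d\ge 3$ and every $\lambda$ above Griffeath's second moment threshold.
\end{abstract}

\section{Introduction}

\subsection{Background.}

The binary contact path process, introduced by Griffeath \cite{Gri}, counts the infection paths of the contact process. It is a linear system in the sense of \cite[Chapter IX]{Lig}. Xue and Zhao found the hydrodynamic limit of a weakly asymmetric version in \cite{XZhydro}, and its fluctuations, for large $d$ and $\lambda$, in \cite{XZfluct}. Occupation times were later studied in \cite{Xue}.

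The difficulty in the fluctuation problem is a law of large numbers for the \emph{squares} of the occupation variables, whose spatial average is the quadratic variation of the Dynkin martingale. In \cite{XZfluct} the variance of this average is estimated. That requires a fourth moment bound which is uniform in time, and a decay estimate for four-point correlations. Both come from a weighted random walk on $(\Z^d)^4$ with five types of states, and both need large $d$ and $\lambda$.

We instead compare the occupation variable $\eta$ with a bounded variable $\zeta$ which depends only on the Poisson clocks in a fixed space-time box. Positivity of the path counts gives
\[
\E[(\eta-\zeta)^2]\le \E[\eta^2]-\E[\zeta^2].
\]
Hence $\zeta$ is close to $\eta$ as soon as second moments converge, and this convergence follows from one scalar renewal equation. The law of large numbers for $\zeta^2$ is immediate, and the same inequality shows that the jumps of the martingale are small.

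The idea of replacing fourth moments by a local approximation comes from directed polymers. It was used by Cosco and Nakajima \cite{CN} and by Cosco, Nakajima and Nakashima \cite{CNN} to reach the whole $L^2$ region; see \cite{LZ} for an approach by chaos expansion. Our $\zeta$ is the analogue of the confined and capped partition function of \cite{CNN}. The fluctuation proofs in \cite{CN,CNN} also rely on the local limit theorem for polymers, and no such result is needed here. The second moment calculation goes back to \cite{Gri}, and we include a proof. The outer scheme of tightness followed by a martingale problem is the standard one, also followed in \cite{XZfluct}. No result of \cite{XZhydro,XZfluct} is used.

\subsection{The model.}

Let $O$ be the origin of $\Z^d$, let $e_1,\dots,e_d$ be the unit vectors, and write $x\sim y$ for nearest neighbors. Fix $\lambda>0$ and $\lambda_1\ge 0$. For integers $N\ge 1$ with $\lambda_1/N\le\lambda$, put $a(x,x\pm e_i)=\lambda\mp\lambda_1/N$. Then
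\begin{equation}\label{rates}
\sum_{y\sim x}a(x,y)=\sum_{y\sim x}a(y,x)=2\lambda d,\qquad a(x,y)+a(y,x)=2\lambda\quad\text{for }x\sim y .
\end{equation}
Take independent Poisson clocks $Y_x$ of rate $1$ and $U_{x,y}$ of rate $a(x,y)$, for $x\in\Z^d$ and $y\sim x$. The process $\eta_t\in[0,\infty)^{\Z^d}$ obeys three rules:
\begin{enumerate}[(i)]
\item when $Y_x$ rings, $\eta(x)$ is set to $0$;
\item when $U_{x,y}$ rings, $\eta(y)$ is added to $\eta(x)$;
\item between these rings, $\frac{d}{dt}\eta_t(x)=(1-2\lambda d)\,\eta_t(x)$.
\end{enumerate}
As usual, $\eta_t$ is the increasing limit, as $\Lambda\uparrow\Z^d$, of the finite systems $\eta^\Lambda_t$ in which all values outside $\Lambda$ are held at $0$. We write $\eta^N_t=\eta_{tN^2}$ for the accelerated process.

The rules have the following description by paths, as in \cite{Gri}. A \emph{path} from $(y,s)$ to $(x,t)$ is a right-continuous map $\omega:[s,t]\to\Z^d$ with finitely many jumps and with $\omega(s)=y$, $\omega(t)=x$. It may jump from $v$ to $u$ only at a ring of $U_{u,v}$, and no $r\in(s,t]$ may be a ring of $Y_{\omega(r)}$. Let $W_{s,t}(x,y)$ be $e^{(1-2\lambda d)(t-s)}$ times the number of such paths. Then
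\begin{equation}\label{paths}
\eta_t(x)=\sum_{y}W_{s,t}(x,y)\,\eta_s(y),\qquad 0\le s\le t,
\end{equation}
and $W_{s,t}$ depends only on the rings in $(s,t]$.

\subsection{Hydrodynamics.}

Let $\gamma_d$ be the probability that simple random walk on $\Z^d$ never returns to its starting point. Recall that $\gamma_d\ge\gamma_3>0.65$ for $d\ge3$. Griffeath's condition for bounded second moments is
\begin{equation}\label{L2}
d\ge 3,\qquad \lambda>\frac{1}{2d(2\gamma_d-1)} .
\end{equation}
Under \eqref{L2}, and for suitable independent initial values, it is shown in \cite{XZhydro} that the empirical measure $N^{-d}\sum_x\eta^N_t(x)\delta_{x/N}$ converges to the solution of
$\partial_t\rho=\lambda\Delta\rho-2\lambda_1\sum_{i}\partial_{u_i}\rho$.
We shall obtain the fluctuations in the same range of parameters.

\subsection{Fluctuations.}

Fix $T>0$. Let $\cS$ be the Schwartz space on $\R^d$ and $\cS'$ its dual. The fluctuation field is
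\[
\cY^N_t(H)=\frac{1}{N^{1+d/2}}\sum_{x\in\Z^d}\big(\eta^N_t(x)-\E[\eta^N_t(x)]\big)H(x/N),\qquad H\in\cS .
\]

\begin{initial}
For each $N$, the variables $\eta^N_0(x)$, $x\in\Z^d$, are i.i.d., independent of the clocks, and of mean one. Moreover $\sup_N\E[\eta^N_0(O)^2]<\infty$.
\end{initial}

\begin{theorem}\label{main}
Assume \eqref{L2} and the initial condition above, and put
\[
h_\lambda=\frac{2\lambda d(2\gamma_d-1)-1}{1+2\lambda d},\qquad C(\lambda,d)=(1+2\lambda d)\Big(1+\frac1{h_\lambda}\Big).
\]
Then $\cY^N$ converges in distribution in the Skorohod space $D([0,T],\cS')$ to the generalized Ornstein--Uhlenbeck process
\begin{equation}\label{OU}
d\cY_t=\Big(\lambda\Delta\cY_t-2\lambda_1\sum_{i=1}^d\partial_{u_i}\cY_t\Big)dt+\sqrt{C(\lambda,d)}\,d\mathcal W_t,\qquad \cY_0=0,
\end{equation}
where $d\mathcal W_t$ is standard space-time white noise.
\end{theorem}

\begin{remark}\label{meaning}
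Let $\cA H=\lambda\Delta H+2\lambda_1\sum_i\partial_{u_i}H$. As in \cite{XZfluct}, a solution of \eqref{OU} means a random element $\cY$ of $C([0,T],\cS')$ with $\cY_0=0$ such that, for all $H\in\cS$ and $G\in C_c^\infty(\R)$,
\[
G(\cY_t(H))-\int_0^t\Big(G'(\cY_s(H))\,\cY_s(\cA H)+\tfrac12C(\lambda,d)\|H\|_2^2\,G''(\cY_s(H))\Big)ds
\]
is a martingale in the filtration of $\cY$. By Holley and Stroock \cite{HS}, these properties determine the law of $\cY$.
\end{remark}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.2]{XZfluct}, which assumes bounded initial fourth moments, $d>d_0$ and $\lambda>\lambda_0$ for unspecified $d_0,\lambda_0$. One may take $d_0=2$ and $\lambda_0=1$. The constant $C(\lambda,d)$ diverges as $\lambda$ decreases to the threshold in \eqref{L2}. The model in \cite{XZfluct} also allows an extra growth rate $\lambda_2/N^2$ in rule (iii), which is set to zero in the theorem there. It only multiplies $\cY^N_t$, and hence the limit, by $e^{\lambda_2t}$.
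\end{remark}

Section \ref{sec2} derives Theorem \ref{main} from two propositions, which are proved in Sections \ref{sec3} and \ref{sec4}.

\section{Proof of Theorem \ref{main}}\label{sec2}

The hypotheses of Theorem \ref{main} are in force from now on. Put
\[
\kappa=1+2\lambda d,\qquad \chi=1+1/h_\lambda,\qquad m_N(t)=\E[\eta_t(O)^2],\qquad \|H\|_N^2=N^{-d}\sum_xH(x/N)^2 .
\]
Thus $C(\lambda,d)=\kappa\chi$. The letter $c$ denotes finite constants independent of $N$. The law of the process is invariant under lattice translations, and we use this without comment.

The first proposition collects the second moment estimates. The second is the substitute for fourth moments.

\begin{proposition}\label{second}
We have $\sup_{N,t}m_N(t)<\infty$ and $\lim_{t\to\infty}\sup_N|m_N(t)-\chi|=0$. Moreover, for all $t\ge0$ and $H\in\cS$,
\begin{equation}\label{var}
\E[\cY^N_t(H)^2]\le c\,(N^{-2}+t)\,\|H\|_N^2 .
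\end{equation}
\end{proposition}

\begin{proposition}\label{lln}
Fix $t>0$ and let $N\to\infty$.
\begin{enumerate}[(i)]
\item If $w_N:\Z^d\to[0,\infty)$ satisfy $\sum_xw_N(x)\to w<\infty$ and $\sum_xw_N(x)^2\to0$, then $\sum_xw_N(x)\,\eta^N_t(x)^2\to\chi w$ in $L^1$.
\item If $b_N\to\infty$, then $\E[\eta^N_t(O)^2;\ \eta^N_t(O)>b_N]\to0$.
\end{enumerate}
\end{proposition}

\subsection{The martingale.}

We begin with a crude bound which justifies the calculations. In a finite system each ring at most doubles the largest value, so second moments are finite. For $x\in\Lambda$, the rules give
\begin{align*}
\frac{d}{dt}\E[\eta^\Lambda_t(x)^2]
&=\E\Big[(1-4\lambda d)\eta^\Lambda_t(x)^2+\sum_{y\sim x}a(x,y)\big(2\eta^\Lambda_t(x)\eta^\Lambda_t(y)+\eta^\Lambda_t(y)^2\big)\Big]\\
&\le(1+6\lambda d)\max_y\E[\eta^\Lambda_t(y)^2].
\end{align*}
Gronwall's inequality and monotone convergence yield
\begin{equation}\label{crude}
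m_N(t)\le c\,e^{(1+6\lambda d)t}.
\end{equation}

Let $\tilde Y_x$ and $\tilde U_{x,y}$ be the compensated clocks. By \eqref{rates}, rules (i)--(iii) read
\begin{equation}\label{sde}
\eta_t(x)=\eta_0(x)+\int_0^t\sum_{y\sim x}a(x,y)\big(\eta_s(y)-\eta_s(x)\big)ds+M_t(x),
\end{equation}
where
\[
M_t(x)=-\int_0^t\eta_{s-}(x)\,d\tilde Y_x(s)+\sum_{y\sim x}\int_0^t\eta_{s-}(y)\,d\tilde U_{x,y}(s).
\]
By \eqref{crude} the $M(x)$ are square integrable martingales. Different sites use different clocks, so
\begin{equation}\label{bracket}
\langle M(x),M(x')\rangle_t=\mathbf 1_{\{x=x'\}}\int_0^t\Big(\eta_s(x)^2+\sum_{y\sim x}a(x,y)\eta_s(y)^2\Big)ds .
\end{equation}
Taking expectations in \eqref{sde} gives $\E[\eta_t(x)]=1$. By Doob's inequality, $\sup_{s\le t}|M_s(x)|$ and $\sup_{s\le t}\eta_s(x)$ lie in $L^2$, with norms independent of $x$. Hence the series below converge uniformly on bounded time intervals, almost surely and in $L^2$, and $\cY^N$ has paths in $D([0,T],\cS')$.

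Fix $H\in\cS$, not identically zero. Summing \eqref{sde} against $H$ and using \eqref{rates}, we get
\begin{equation}\label{dynkin}
\cY^N_t(H)=\cY^N_0(H)+\int_0^t\cY^N_s(\cA_NH)\,ds+\cM^N_t,
\end{equation}
where $\cM^N_t=N^{-1-d/2}\sum_xH(x/N)M_{tN^2}(x)$ and
\[
\cA_NH(u)=N^2\sum_{i=1}^d\sum_{\pm}\Big(\lambda\pm\frac{\lambda_1}{N}\Big)\big(H(u\pm e_i/N)-H(u)\big).
\]
Taylor's formula gives $\|\cA_NH-\cA H\|_N\to0$. By \eqref{bracket},
\begin{equation}\label{qv}
\langle\cM^N\rangle_t=\int_0^t\sum_yw_N(y)\,\eta^N_s(y)^2\,ds,\qquad
w_N(y)=\frac1{N^d}\Big(H(y/N)^2+\sum_{x\sim y}a(x,y)H(x/N)^2\Big).
\end{equation}
Here $\sum_yw_N(y)=\kappa\|H\|_N^2\to\kappa\|H\|_2^2$ and $\sum_yw_N(y)^2\le cN^{-d}$.

\begin{lemma}\label{bm}
The martingale $\cM^N$ converges in distribution in $D([0,T],\R)$ to a Brownian motion with variance $\sigma^2=C(\lambda,d)\|H\|_2^2$ per unit time.
\end{lemma}

\begin{proof}
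We use the martingale functional central limit theorem (\cite[Theorem 7.1.4]{EK}, \cite[Theorem 2.1(ii)]{Whitt}). For square integrable martingales starting at $0$ with continuous predictable brackets, it gives the conclusion provided that, for every $t>0$,
\[
\langle\cM^N\rangle_t\to\sigma^2t\ \text{ in probability}
\qquad\text{and}\qquad
\E\Big[\sup_{s\le t}|\cM^N_s-\cM^N_{s-}|^2\Big]\to0 .
\]
The first condition holds in $L^1$, by \eqref{qv}, Proposition \ref{lln}(i) and bounded convergence in $s$.

For the second, a ring of $Y_y$ or of $U_{x,y}$ produces a jump of size at most $N^{-1-d/2}\|H\|_\infty\,\eta^N_{s-}(y)$. This exceeds $\varepsilon>0$ only if $\eta^N_{s-}(y)>b_N:=\varepsilon N^{1+d/2}/\|H\|_\infty$. The largest squared jump is at most $\varepsilon^2$ plus the sum of the squares of the jumps exceeding $\varepsilon$. Compensating that sum gives
\[
\E\Big[\sup_{s\le t}|\cM^N_s-\cM^N_{s-}|^2\Big]\le\varepsilon^2+\kappa\|H\|_N^2\int_0^t\E\big[\eta^N_s(O)^2;\ \eta^N_s(O)>b_N\big]\,ds .
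\]
The integral tends to zero by Proposition \ref{lln}(ii) and bounded convergence, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{Tightness.}

Consider the three terms on the right of \eqref{dynkin}. The first tends to zero in $L^2$ by \eqref{var}. For the second, \eqref{var} and the Cauchy--Schwarz inequality give
\[
\E\Big[\Big(\int_s^t\cY^N_r(\cA_NH)\,dr\Big)^2\Big]\le c\,(t-s)^2,\qquad 0\le s\le t\le T,
\]
so it is tight in $C([0,T],\R)$ by Kolmogorov's criterion. The third converges to a continuous process by Lemma \ref{bm}. Therefore $\cY^N(H)$ is tight in $D([0,T],\R)$ and its limit points are continuous.

Mitoma's theorem \cite{Mit} states that tightness of $\cY^N(H)$ for every $H\in\cS$ implies tightness, and sequential relative compactness, of $\cY^N$ in $D([0,T],\cS')$. Testing against a countable dense set of functions $H$ shows that every limit point $\cY$ lies in $C([0,T],\cS')$ and has $\cY_0=0$.

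\subsection{Characterization of the limit.}

Let $\cY^N\to\cY$ in distribution along a subsequence, and put
\[
\cM_t=\cY_t(H)-\int_0^t\cY_s(\cA H)\,ds .
\]
By \eqref{var}, replacing $\cA_NH$ by $\cA H$ in \eqref{dynkin} causes an error which tends to zero in $L^1$, uniformly on $[0,T]$. Hence $(\cY^N,\cM^N)$ converges in distribution to $(\cY,\cM)$. By Lemma \ref{bm}, $\cM$ is a Brownian motion with quadratic variation $\sigma^2t$.

Let $s\le t$, and let $\Phi$ be a bounded continuous function of finitely many values of the field at times in $[0,s]$. Then $\E[(\cM^N_t-\cM^N_s)\Phi(\cY^N)]=0$. This identity passes to the limit, because $\E[(\cM^N_T)^2]\le c$ by \eqref{qv} and Proposition \ref{second}. So $\cM$ is a martingale in the filtration of $\cY$. It\^o's formula for $G(\cY_t(H))$ now gives the martingale property in Remark \ref{meaning}. Every limit point thus solves \eqref{OU}, which proves Theorem \ref{main}. \qed

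\section{Proof of Proposition \ref{second}}\label{sec3}

Let $F_t(z)=\mathrm{Cov}(\eta_t(O),\eta_t(z))$ and $v_N=\mathrm{Var}(\eta_0(O))$, so that $F_0=v_N\mathbf 1_{\{O\}}$ and $\sup_Nv_N<\infty$. Apply the product rule to \eqref{sde} at the sites $O$ and $z$, and take expectations. The stochastic integrals have mean zero, since their integrands have square integrable suprema and the $M(x)$ are square integrable. By \eqref{bracket},
\[
\frac{d}{dt}F_t(z)=2\lambda\sum_{z'\sim z}\big(F_t(z')-F_t(z)\big)+\kappa\,m_N(t)\,\mathbf 1_{\{z=O\}} .
\]
The asymmetry has disappeared because $a(x,y)+a(y,x)=2\lambda$.

Let $q_t$ be the law at time $t$ of the random walk from $O$ which jumps to each neighbor at rate $2\lambda$. Its generator is bounded on $\ell^\infty(\Z^d)$, and $F$ is bounded on bounded time intervals by \eqref{crude}. Duhamel's formula therefore gives
\begin{equation}\label{duhamel}
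F_t(z)=v_N\,q_t(z)+\kappa\int_0^tq_s(z)\,m_N(t-s)\,ds .
\end{equation}
The walk visits $O$ on average $1/\gamma_d$ times, and each visit has mean length $1/(4\lambda d)$. Hence
\[
\theta:=\kappa\int_0^\infty q_s(O)\,ds=\frac{1+2\lambda d}{4\lambda d\,\gamma_d}.
\]
Condition \eqref{L2} says that $\theta<1$, and the definition of $h_\lambda$ gives $\chi=1/(1-\theta)$.

Take $z=O$ in \eqref{duhamel}, use $F_t(O)=m_N(t)-1$, and subtract the identity $\chi-1=\theta\chi$. For $\delta(t)=\sup_N|m_N(t)-\chi|$ we obtain
\[
\delta(t)\le g(t)+\kappa\int_0^tq_s(O)\,\delta(t-s)\,ds,\qquad
g(t):=q_t(O)\sup_Nv_N+\kappa\chi\int_t^\infty q_s(O)\,ds .
\]
The function $g$ is bounded and tends to zero, and $\delta$ is locally bounded by \eqref{crude}. Taking suprema over bounded intervals gives $\sup\delta\le\sup g/(1-\theta)$. Fatou's lemma then gives $\limsup_{t\to\infty}\delta(t)\le\theta\limsup_{t\to\infty}\delta(t)$, so $\delta(t)\to0$. This proves the two assertions about $m_N$.

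Finally, \eqref{duhamel} shows that $F_t\ge0$ and
\[
\sum_zF_t(z)=v_N+\kappa\int_0^tm_N(s)\,ds\le c\,(1+t).
\]
Since $2|H(u)H(u')|\le H(u)^2+H(u')^2$, it follows that
\[
\E[\cY^N_t(H)^2]\le N^{-2}\|H\|_N^2\sum_zF_{tN^2}(z)\le c\,(N^{-2}+t)\|H\|_N^2 . \tag*{\qed}
\]

\section{Proof of Proposition \ref{lln}}\label{sec4}

Fix $t>0$, and write $\tau=tN^2$ and $\eta=\eta_\tau$. Let $K,R$ be positive integers and take $N$ so large that $\tau\ge K$. Let $n_R(x)$ be the number of paths which start anywhere at time $\tau-K$, end at $(x,\tau)$, and stay in the box $x+[-R,R]^d$. Define
\[
\zeta(x)=\min\big\{R,\ e^{(1-2\lambda d)K}\,n_R(x)\big\}.
\]
This variable is bounded by $R$ and depends only on the clocks in that box during $(\tau-K,\tau]$. In particular, $\zeta(x)$ and $\zeta(y)$ are independent when $\|x-y\|_\infty>2R$.

\begin{lemma}\label{approx}
We have $\E[\zeta(O)^2]\le\E[\eta(O)^2]$. For every $\varepsilon>0$ there are $K$ and $R$ such that
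\[
\limsup_{N\to\infty}\E\big[(\eta(O)-\zeta(O))^2\big]\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be generated by all the rings in $(\tau-K,\tau]$. The values $\eta_{\tau-K}(y)$ are independent of $\mathcal G$ and have mean one. So \eqref{paths} gives
\[
\E[\eta(O)\mid\mathcal G]=\sum_yW_{\tau-K,\tau}(O,y)\ge\zeta(O)\ge0 .
\]
As $\zeta(O)$ is $\mathcal G$-measurable, $\E[\eta(O)\zeta(O)]\ge\E[\zeta(O)^2]$. Expanding the square yields
\begin{equation}\label{key}
\E\big[(\eta(O)-\zeta(O))^2\big]\le\E[\eta(O)^2]-\E[\zeta(O)^2],
\end{equation}
which includes the first assertion.

By Proposition \ref{second}, $\E[\eta(O)^2]\to\chi$. It remains to see that $\E[\zeta(O)^2]$ also tends to $\chi$ when we let $N$, $R$ and $K$ tend to infinity, in this order.

The variable $\zeta(O)$ is a fixed bounded function of finitely many clocks on an interval of length $K$. Each of them can be coupled with the corresponding clock for $\lambda_1=0$ so that the two differ on this interval with probability at most $\lambda_1K/N$. Thus, as $N\to\infty$, $\E[\zeta(O)^2]$ tends to its value for $\lambda_1=0$. As $R\to\infty$, monotone convergence and \eqref{paths} show that this value increases to the second moment at time $K$ of the process with $\lambda_1=0$ and $\eta_0\equiv1$. As $K\to\infty$, that moment tends to $\chi$, by Proposition \ref{second} applied to this particular process.
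\end{proof}

\begin{proof}[Proof of Proposition \ref{lln}]
Given $\varepsilon>0$, choose $K$ and $R$ as in Lemma \ref{approx}.

(i) By the Cauchy--Schwarz inequality,
\[
\limsup_{N\to\infty}\E\big|\eta(O)^2-\zeta(O)^2\big|\le2\sqrt{\chi\varepsilon}.
\]
Since $\zeta$ is bounded and has finite range of dependence,
\[
\mathrm{Var}\Big(\sum_xw_N(x)\zeta(x)^2\Big)\le R^4(4R+1)^d\sum_xw_N(x)^2\longrightarrow0 .
\]
Replacing $\eta^2$ by $\zeta^2$, both in the sum and in its mean, we conclude that
\[
\limsup_{N\to\infty}\E\Big|\sum_xw_N(x)\big(\eta(x)^2-\E[\eta(x)^2]\big)\Big|\le4w\sqrt{\chi\varepsilon}.
\]
Since $\varepsilon$ is arbitrary and $\E[\eta(x)^2]=m_N(tN^2)\to\chi$, this proves (i).

(ii) If $\eta(O)>2R$, then $\eta(O)\le2(\eta(O)-\zeta(O))$. As $b_N>2R$ for large $N$,
\[
\limsup_{N\to\infty}\E\big[\eta(O)^2;\ \eta(O)>b_N\big]\le4\limsup_{N\to\infty}\E\big[(\eta(O)-\zeta(O))^2\big]\le4\varepsilon .
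\]
Letting $\varepsilon\to0$ proves (ii).
\end{proof}

\end{document}
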